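# Real eigenvalues of elliptic Ginibre matrices: a vector Zakharov–Shabat formula at the edge, uniformly in the asymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baik and Bothner expressed the limit law of the largest real eigenvalue of a real Ginibre matrix through the Zakharov–Shabat system. We extend their theorem to the joint law of any fixed number of the largest real eigenvalues, and to all real elliptic Ginibre matrices, with an error bound uniform in the asymmetry. The answer involves a vector Zakharov–Shabat system. For the largest real eigenvalue, the crossover from the Baik–Bothner law to the Tracy–Widom GOE law is the modified KdV flow. We also prove that, at every finite matrix size, the real eigenvalues are distributed exactly as annihilating Brownian motions started from a GOE spectrum.

## 1. Introduction

Let $W$ be an $n\times n$ matrix of independent standard real Gaussians, and for $-1<\tau\le1$ set
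$$X_\tau=\tfrac12\sqrt{1+\tau}\,(W+W^T)+\tfrac12\sqrt{1-\tau}\,(W-W^T).$$
Then $X_0$ is a real Ginibre matrix and $X_1$ is a GOE matrix.

### 1.1. Previous results

* **Ginibre ($\tau=0$).** The limit law of the largest real eigenvalue was found in [RS, PTZ]. Baik and Bothner [BB1, Theorem 1.6] expressed it through the Zakharov–Shabat inverse scattering problem with Gaussian reflection coefficient. In [BB2] they treated the thinned process, which gives the marginal law of the $k$-th largest real eigenvalue. Edge universality for i.i.d. entries is proved in [CES].
* **GOE ($\tau=1$).** The corresponding formulas are due to Tracy and Widom [TW] and Dieng [Di]. Johnstone and Ma [JM] obtained the rate $O(n^{-2/3})$ for the largest eigenvalue.
* **Elliptic matrices.** Forrester and Nagao [FN] found the correlation functions. Akemann and Phillips [AP] computed the edge kernel for $1-\tau\asymp n^{-1/3}$. Byun and Lee [BL] proved finite-size corrections for the one-point density when $n$ is even.
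* **General Hankel kernels.** Fredholm Pfaffians on a single half-line are studied in [Kr, FTZ, Bo, BJ]. Minakov [Mi] inserted the mKdV time into the problem of [BB1] in order to study conserved quantities.
* **Several thresholds.** For the determinantal (GUE) Airy process, Claeys and Doeraene [CD] found a formula involving coupled Painlevé II equations.
* **Annihilating Brownian motions.** The $n\to\infty$ bulk and edge limits of the real Ginibre eigenvalues agree with fixed-time laws of infinite annihilating systems [TZ, GPTZ].

### 1.2. Results

**Scaling.** Put
$$s=\frac{1-\tau}{2(1+\tau)},\qquad \nu=n-\tfrac12,\qquad a=\frac{2s}{\ell^2},\qquad b=\frac1{8\sqrt\nu\,\ell^3},\tag{1.1}$$
where $\ell>0$ is determined by $a+b=1$. Write the real eigenvalues of $X_\tau$ as $(1+\tau)(\sqrt\nu+\ell\zeta_i)$ with $\zeta_1>\zeta_2>\cdots$. Set
$$\varepsilon=\frac1{(1+\tau)\big(n(1-\tau)+n^{2/3}\big)}.$$

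**Test functions.** Let $-\infty=t_0<t_1<\dots<t_m<t_{m+1}=\infty$. Let $f$ equal $f_j$ on $(t_j,t_{j+1}]$, with $f_0=1$, and put $f_{-1}=0$. For $0\le j,k\le m$ define
$$c_j=f_{j-1}^2-f_j^2,\quad d_j=f_{j-1}-f_j,\quad C=\operatorname{diag}(c_0,\dots,c_m),\quad D_{jk}=d_jd_k\operatorname{sgn}(k-j).$$
In particular $c_0=d_0=-1$. The matrix units are denoted $E_{jk}$.

**Riemann–Hilbert problem (RHP).** For $a,b\ge0$ with $a+b>0$ put
$$\rho(z)=e^{-az^2/4+ibz^3/3},\qquad \varphi(x)=\frac1{2\pi}\int_{\mathbb R+i}\rho(z)e^{ixz}\,dz .$$
Orient the lines $\mathbb R\pm i$ from left to right. Given $x\in\mathbb R$, find an $(m+1)\times(m+1)$ matrix $Y(z)$, analytic off these lines with continuous boundary values, such that $Y=I+Y_1z^{-1}+O(z^{-2})$ at infinity and
$$Y_+=Y_-\Big(I-i\rho(z)\sum_{j=1}^m e^{i(x+t_j)z}E_{j0}\Big)\quad\text{on }\mathbb R+i,$$
$$Y_+=Y_-\Big(I-i\rho(-z)\sum_{j=1}^m c_je^{-i(x+t_j)z}E_{0j}\Big)\quad\text{on }\mathbb R-i .$$
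Set $q_j(x)=(Y_1)_{j0}$ for $1\le j\le m$.

**Theorem 1.** *(i) If all $f_j\in[-1,1]$, the RHP has a unique solution for every $x$. The $q_j$ are real, smooth, and $O(e^{-x})$ as $x\to+\infty$. With $\Lambda=I-E_{00}$, the matrix $\Psi=Ye^{ixz\Lambda}$ solves the vector Zakharov–Shabat system*
$$\partial_x\Psi=i\Big(z\Lambda+\sum_{j=1}^mq_j\,(c_jE_{0j}-E_{j0})\Big)\Psi .\tag{1.2}$$

*(ii) Let $N(x)$ solve the linear equation*
$$N'=\sum_{j=1}^m q_j\,(E_{0j}-E_{j0})(I+CN),\qquad N(+\infty)=0,\tag{1.3}$$
*and define*
$$\Delta(f)=\exp\Big(-\int_0^\infty x\sum_{j=1}^mc_jq_j(x)^2\,dx\Big)\,\det\Big(I+\tfrac12N(0)(C+D)\Big).\tag{1.4}$$
*Fix $m$ and $t_*\in\mathbb R$. For all $n\ge2$, $\tau\in(-1,1]$, $t_*\le t_1<\dots<t_m$ and $f_1,\dots,f_m\in[0,1]$, with $a,b$ given by (1.1), we have $\Delta(f)>0$ and*
$$\mathbb E\prod_if(\zeta_i)=\sqrt{\Delta(f)}+O(\varepsilon).\tag{1.5}$$
*The implied constant depends only on $m$ and $t_*$.*

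*(iii) The function $\sqrt\Delta$ is analytic near $f_1=\dots=f_m=0$. For fixed $k_1,\dots,k_m$, the probability that $(t_j,t_{j+1}]$ contains exactly $k_j$ of the $\zeta_i$ for every $j\ge1$ equals the coefficient of $\prod_j f_j^{k_j}$ in $\sqrt\Delta$, up to $O(\varepsilon)$. If $n(1+\tau)\to\infty$ and $(a,b)$ converges, then $(\zeta_1,\dots,\zeta_k)$ converges in law in $\mathbb R^k$ for each $k$.*

For $m=1$, let $q(x)$ denote $q_1$ with $t_1=0$ and $c_1=c$. Let $H_t$ be the operator on $L^2(0,\infty)$ with kernel $\varphi(t+u+u')$.

**Corollary 2.** *Keep each real eigenvalue independently with probability $\gamma\in(0,1]$. Put $c=\gamma(2-\gamma)$ and $\mu=\sqrt c\int_t^\infty q$. Uniformly in $\tau$ and $t\ge t_*$, the probability that no retained $\zeta_i$ exceeds $t$ is*
$$\exp\Big(-\frac c2\int_t^\infty(x-t)q(x)^2dx\Big)\Big(\cosh\frac\mu2-\sqrt{\frac\gamma{2-\gamma}}\,\sinh\frac\mu2\Big)+O(\varepsilon).\tag{1.6}$$
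*For $\gamma=1$ the main term equals $\det(1-H_t)$.*

For $m=1$ and $(a,b)=(1,0)$, conjugate $Y$ by $\operatorname{diag}(1,\sqrt c)$ and move both jumps to the real line. This gives the problem of [BB1], with $y(x/2;c)=2i\sqrt c\,q(x)$ in their notation. So (1.6) contains the eigenvalue laws of [BB1, BB2]. For $(a,b)=(0,1)$ we have $\varphi=\operatorname{Ai}$, and $\det(1-H_t)$ is the Tracy–Widom GOE law [FS]. The crossover between the two is governed by
$$ab^{-2/3}=4\nu^{1/3}\,\frac{1-\tau}{1+\tau}.\tag{1.7}$$
The factor $e^{ibz^3/3}$ is the standard mKdV evolution of a reflection coefficient [DZ, Mi]. In our normalization, at fixed $a$, this flow reads $3q_b+q_{xxx}-6cq^2q_x=0$. The error $\varepsilon$ has order $n^{-1}$ for the Ginibre ensemble and $n^{-2/3}$ for the GOE.

In the next theorem, annihilating Brownian motions are independent standard Brownian motions, any two of which disappear when they meet.

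**Theorem 3.** *For every $n\ge1$ and $\tau\in(-1,1]$, the set of real eigenvalues of $X_\tau/(1+\tau)$ has the law of annihilating Brownian motions at time $s$, started from the $n$ eigenvalues of $X_1/2$.*

This is a statement for each fixed $\tau$. It implies, for example, that the number of real eigenvalues is stochastically increasing in $\tau$.

To my knowledge, the following are new:

* formula (1.4) for $m\ge2$, including the cases $\tau=0$ and $\tau=1$;
* the crossover law (1.6), and the limit theorem uniform in $\tau$;
* the error bound for $\tau<1$, including $\tau=0$ with $m=1$;
* the finite-$n$ identity of Theorem 3.

The reduction to a scalar kernel plus finite rank, and the use of resolvent identities, follow the ideas of [TW]. We write $\lesssim$ for inequalities with constants independent of $n$ and $\tau$, and $(F\wedge G)(y,z)=F(y)G(z)-G(y)F(z)$.

## 2. A Pfaffian formula and the proof of Theorem 3

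Let $p_v$ be the centred Gaussian density of variance $v$. Define $h_k^v$ by
$$\sum_{k\ge0}h_k^v(x)\frac{u^k}{k!}=e^{u^2/2}p_v(x-u).$$
Then $h_k^v/p_v$ is a polynomial of degree $k$. From now on $v=s+\frac12=1/(1+\tau)$ and $h_k=h_k^v$. The generating function gives
$$h_k=p_s*h_k^{1/2},\qquad h_k'=kh_{k-1}-h_{k+1},\qquad \int h_j^{1/2}h_k^{1/2}=\kappa_k\delta_{jk},\quad \kappa_k=\frac{k!}{\sqrt{2\pi}},\tag{2.1}$$
$$\int h_k(x)e^{-i\xi x}dx=(-i)^k\mathrm{He}_k(\xi)e^{-v\xi^2/2},\tag{2.2}$$
where $\sum_k\mathrm{He}_k(\xi)u^k/k!=e^{\xi u-u^2/2}$. The mass $M_k=\int h_k$ equals $(k-1)!!$ for even $k$ and $0$ for odd $k$.

Let $\omega(g,\tilde g)=\iint g(x)\tilde g(y)\operatorname{sgn}(y-x)\,dx\,dy$. For a step function $f$, define antisymmetric matrices indexed by $0\le j,k<n$:
$$J_{jk}=\omega(h_j^{1/2},h_k^{1/2}),\qquad B_{jk}=\omega(fh_j,fh_k)-\omega(h_j,h_k).$$
For odd $n$, add an index $*$ with $J_{*k}=M_k$ and $B_{*k}=\int(f-1)h_k$.

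**Proposition 4.** *For both point processes $\{x_i\}$ in Theorem 3,*
$$\mathbb E\prod_if(x_i)=\operatorname{Pf}(J+B)/\operatorname{Pf}J.\tag{2.3}$$

These expectations determine the law, so Theorem 3 follows.

*Proof.* Both sides are polynomials in the values of $f$, so we may take $f$ real. It suffices to prove (2.3) up to a factor independent of $f$, since $f\equiv1$ then fixes that factor.

*The particle system.* We use the heat-equation argument of [TZ]. Let $u_r(x,y)$ be the convolution of $\operatorname{sgn}(y-x)(f(x)f(y)-1)$ with $p_r\otimes p_r$. It is antisymmetric in $(x,y)$. For $x_1\le\dots\le x_k$, let $\mathcal P_r(x_1,\dots,x_k)$ be the Pfaffian with entries $1+u_r(x_i,x_j)$ for $i<j$, bordered by $(p_r*f)(x_j)$ if $k$ is odd. The empty Pfaffian is $1$.

Each term of $\mathcal P_r$ is a product of bounded solutions of the heat equation in disjoint variables. Hence $\mathcal P_r$ is a bounded solution of the heat equation. If $x_i=x_{i+1}$, subtracting row and column $i$ from row and column $i+1$ shows that $\mathcal P_r$ equals its value with these two points deleted. As $r\downarrow0$, $\mathcal P_r\to\prod f(x_i)$ locally uniformly at distinct continuity points of $f$.

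By Itô's formula, $\mathcal P_{s-r}$ evaluated at the time-$r$ configuration is therefore a bounded martingale. So the expectation in (2.3), given the initial points, is $\mathcal P_s(x_1,\dots,x_n)$.

The ordered initial points have density proportional to $\det[h_k^{1/2}(x_i)]$. De Bruijn's formula [dB] states that, for an antisymmetric kernel $U$,
$$\int_{x_1<\dots<x_n}\det[g_k(x_i)]\operatorname{Pf}[U(x_i,x_j)]\,dx=\operatorname{Pf}\Big[\iint g_j(x)g_k(y)U(x,y)\,dx\,dy\Big].$$
For odd $n$, a border $U_*(x_j)$ on the left produces the border $\int g_kU_*$ on the right. Taking $U=\operatorname{sgn}(y-x)+u_s$ and using $p_s*h_k^{1/2}=h_k$ gives (2.3).

*The matrix.* For $\tau=1$ the two processes coincide. For $|\tau|<1$, the density of $X_\tau$ is proportional to
$$\exp\Big(-\frac{\operatorname{tr}(XX^T-\tau X^2)}{2(1-\tau^2)}\Big).$$
This is a rescaled Ginibre density times a multiplicative function of the eigenvalues. Sinclair's formula for such averages [Si, Theorem 2.1] (see also [FN]), written for $X_\tau/(1+\tau)$, says that $\mathbb E\prod f(x_i)$ is a constant multiple of
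$$\operatorname{Pf}\big[\omega(fh_j,fh_k)+\omega_{\mathbb C}(h_j,h_k)\big],$$
bordered by $\int fh_k$ when $n$ is odd. Here, with $z=x+iy$,
$$\omega_{\mathbb C}(g,\tilde g)=2i\int_{y>0}\big(g(z)\tilde g(\bar z)-g(\bar z)\tilde g(z)\big)\operatorname{erfc}(y/\sqrt s)\,dx\,dy .$$
It remains to show that $(\omega+\omega_{\mathbb C})(h_j,h_k)=J_{jk}$.

Take $g=p_v(\cdot-u)$, $\tilde g=p_v(\cdot-u')$ and $d=u'-u$. Then $\omega(g,\tilde g)=e_v(d)$, where $e_v(d)=\operatorname{erf}(d/(2\sqrt v))$ and $e_v'=2p_{2v}$. Integrating over $x$, and then by parts in $y$, gives
$$\omega_{\mathbb C}(g,\tilde g)=2i\int_0^\infty\big(p_{2v}(d+2iy)-p_{2v}(d-2iy)\big)\operatorname{erfc}\frac y{\sqrt s}\,dy=-e_v(d)+\int_{\mathbb R}e_v(d+2iy)\,p_{s/2}(y)\,dy .$$
Since $s<v$, all integrals converge locally uniformly in complex $u,u'$. The last integral is odd in $d$, and its derivative is $2p_{2v-2s}(d)=2p_1(d)$. It therefore equals $e_{1/2}(d)$. Multiply by $e^{(u^2+u'^2)/2}$ and compare Taylor coefficients. ∎

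## 3. A Fredholm determinant at finite $n$

In this section $f$ is a step function as in Section 1.2, in the unscaled variable. Put $\chi_j=\mathbf 1_{(t_j,\infty)}$. Then
$$f=-\sum_{j=0}^md_j\chi_j,\qquad w:=1-f^2=\sum_{j=1}^mc_j\chi_j .$$
The *tail* of a function $g$ is $G(y)=\int_y^\infty g$, for $y\in[-\infty,\infty)$. Let $G_k$ be the tail of $h_k$. Let $G_*$ equal $1$ at $t_0=-\infty$ and $0$ on $\mathbb R$.

**Lemma 5.** *Put $\beta=C+D+E_{00}$. For all indices, including $*$, we have $B_{jk}=\mathcal B(G_j,G_k)$, where*
$$\mathcal B(G,\tilde G)=2\int_{t_1}^\infty wG'\tilde G+\sum_{j,k=0}^m\beta_{jk}G(t_j)\tilde G(t_k).$$

*Proof.* For $j\le k$,
$$\omega(\chi_jg,\chi_k\tilde g)=\int_{t_k}^\infty\tilde g\,\big(G(t_j)-2G\big)=\big(G(t_j)-G(t_k)\big)\tilde G(t_k)+\int_{t_k}^\infty(G\tilde G'-G'\tilde G).$$
Use antisymmetry for $j>k$, and sum with weights $d_jd_k$:
$$\omega(fg,f\tilde g)=\int f^2(G\tilde G'-G'\tilde G)+\sum_{j,k} D_{jk}G(t_j)\tilde G(t_k).$$
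Now subtract the case $f\equiv1$ and use $-\int w(G\tilde G)'=\sum_{j\ge1}c_jG(t_j)\tilde G(t_j)$. Finally, $\mathcal B(G_*,\tilde G)=-\sum_{k\ge1}d_k\tilde G(t_k)=\int(f-1)\tilde g$. ∎

Given an antisymmetric kernel $K$ on $[-\infty,\infty)^2$, define an operator on $L^2(t_1,\infty)\oplus\mathbb C^{m+1}$ by
$$(A_K\psi)(z)=\int_{t_1}^\infty\partial_yK(y,z)\,w(y)\psi(y)\,dy+\frac12\sum_{j,k=0}^mK(t_j,z)\beta_{jk}\psi_k .\tag{3.1}$$
The $j$-th discrete component of $A_K\psi$ is obtained by putting $z=t_j$.

**Proposition 6.** *We have $\big(\mathbb E\prod f(x_i)\big)^2=\det(1+A_K)$, where for real $y,z$*
$$K(y,z)=-\frac1{\kappa_{n-1}}\int_0^\infty(h_{n-1}\wedge G_n)(y+u,z+u)\,du,\qquad K(t_0,z)=\alpha_nG_{n-1}(z).\tag{3.2}$$
*Here $\alpha_n=\sqrt{2\pi}/(n-2)!!$ for even $n$, and $\alpha_n=2/(n-2)!!$ for odd $n$.*

*Proof.* Regard $J$ as a bilinear form on the span of $h_0,\dots,h_{n-1}$ (and $*$, for odd $n$). The relation $h_j'=jh_{j-1}-h_{j+1}$ holds for every variance, and $\omega(g',\tilde g)=2\int g\tilde g$. Hence $J(h_j',h_k)=2\kappa_j\delta_{jk}$. Also, $J$ vanishes on two functions of the same parity.

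Consider the pairs $(h_j',h_j)$ with $0\le j\le n-2$ and $j\equiv n\pmod2$, together with $(*,h_{n-1})$ when $n$ is odd. They form a basis, and distinct pairs are $J$-orthogonal. For the extra pair this uses two facts: $h_j'$ and $h_j$ have mass zero for odd $j$, and such an $h_j$ is a combination of the $h_i'$ with $i<j$.

Denote these pairs by $(e,\tilde e)$. Expanding in this basis,
$$J^{-1}B\psi=\sum_{(e,\tilde e)}\frac{\tilde e\,B(e,\psi)-e\,B(\tilde e,\psi)}{J(e,\tilde e)} .$$
Replace each basis vector by its tail. By Lemma 5 and the identity $\det(1+XY)=\det(1+YX)$, we obtain $\det(I+J^{-1}B)=\det(1+A_K)$, where
$$K=\sum_{(e,\tilde e)}\frac{2\,e\wedge\tilde e}{J(e,\tilde e)}=-\sum_{\substack{j\le n-2\\ j\equiv n\ (2)}}\frac{h_j\wedge G_j}{\kappa_j}+\mathbf 1_{n\text{ odd}}\frac{2\,G_*\wedge G_{n-1}}{M_{n-1}}$$
and $h_j(t_0)=0$.

To sum this, use $h_j=G_{j+1}-jG_{j-1}$. Put $T_j=h_{j-1}\wedge G_j/\kappa_{j-1}$ for $j\ge1$, and $T_0=0$. Note that $T_1=0$, since $G_1=h_0$. On $\mathbb R^2$,
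$$(\partial_y+\partial_z)\frac{h_j\wedge G_j}{\kappa_j}=\frac{(jh_{j-1}-h_{j+1})\wedge G_j}{\kappa_j}=T_j-T_{j+2}.$$
So $(\partial_y+\partial_z)K=T_n$, which gives the first formula in (3.2).

For odd $n$ the second formula is immediate, because $M_j=0$ for odd $j$. For even $n$,
$$K(t_0,z)=\sum_{j=0,2,\dots,n-2}\frac{M_jh_j(z)}{\kappa_j}=\sqrt{2\pi}\sum_{j=0,2,\dots,n-2}\frac{G_{j+1}(z)-jG_{j-1}(z)}{j!!}=\alpha_nG_{n-1}(z).\qquad∎$$

## 4. Uniform edge asymptotics

Let $k=n-1$, so that $\nu=k+\frac12$, and put $\delta=1/(\ell\sqrt\nu)$. Since $a+b=1$, we have $\ell^2\asymp s+\nu^{-1/3}$. Treating $\tau\ge0$ and $\tau\le0$ separately gives the last relation in
$$\nu\delta^3=8b,\qquad\delta\le2\nu^{-1/3}\le2,\qquad \varepsilon\asymp\delta^2+(\nu\delta)^{-2}\ge2/\nu .\tag{4.1}$$

In (3.2) we may replace $G_n$ by $G_n-\frac12h_k$, because $h_k\wedge h_k=0$. This function is the tail of $h_n+\frac12h_k'$. Let $\Gamma=(k-1)!!$ for even $k$ and $\Gamma=k!!/\sqrt\nu$ for odd $k$. Set
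$$\varphi_n(t)=\frac{2\ell}\Gamma h_k(\sqrt\nu+\ell t),\qquad\tilde\varphi_n(t)=\frac{2\ell}{\Gamma\sqrt\nu}\big(h_n+\tfrac12h_k'\big)(\sqrt\nu+\ell t).$$
Stirling's formula gives, for both parities,
$$\frac{\Gamma^2\sqrt\nu}{4\kappa_k}=\frac12+O(\nu^{-1}),\qquad\frac{\alpha_n\Gamma}2=1+O(\nu^{-1}),\qquad \frac{k!\,e^{\nu/2}}{\nu^{k/2}\,\Gamma}\lesssim\sqrt\nu .\tag{4.2}$$

**Lemma 7.** *For $j=0,1$ and all real $t$, we have $|\varphi^{(j)}(t)|\lesssim e^{-t}$ and*
$$|\varphi_n^{(j)}(t)-\varphi^{(j)}(t)|+|\tilde\varphi_n^{(j)}(t)-\varphi^{(j)}(t)|\lesssim\varepsilon e^{-t}.$$

*Proof.* Put $U(\xi)=(-i)^k\mathrm{He}_k(\xi)e^{-\xi^2/4}$ and $\xi=z/\ell$. By (2.2), the transforms $\int\varphi_ne^{-itz}dt$ and $\int\tilde\varphi_ne^{-itz}dt$ are
$$\rho_n(z)=\frac2\Gamma e^{i\sqrt\nu\xi-az^2/4}\,U(\xi),\qquad\tilde\rho_n(z)=\frac2\Gamma e^{i\sqrt\nu\xi-az^2/4}\,\frac{iU'(\xi)}{\sqrt\nu}.$$
For $z=x+i$ we have $|\rho(z)|\lesssim e^{-x^2/4}$. By Fourier inversion on $\mathbb R+i$, it suffices to prove
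$$|\rho_n-\rho|+|\tilde\rho_n-\rho|\lesssim\varepsilon e^{-x^2/8}\qquad(z=x+i).\tag{4.3}$$
Let $r>0$ be a small absolute constant.

*Case $\delta|z|\le r$.* The function $U$ solves $U''+(\nu-\xi^2/4)U=0$. Make the Liouville transformation
$$\eta=\frac{\xi}{2\sqrt\nu}=\frac{\delta z}2,\qquad S=\int_0^\eta\sqrt{1-y^2}\,dy,\qquad \mathcal W=(1-\eta^2)^{1/4}U .$$
Then $\mathcal W_{SS}+4\nu^2\mathcal W=g(S)\mathcal W$, with $g$ analytic near $0$ and independent of $\nu$. By the choice of $\Gamma$, the Cauchy data of $\mathcal W$ at $S=0$ agree with those of
$$\mathcal W_0=\tfrac12\Gamma\big(e^{-2i\nu S}+(-1)^ke^{2i\nu S}\big).$$
Thus
$$\mathcal W(S)=\mathcal W_0(S)+\frac1{2\nu}\int_0^S\sin\big(2\nu(S-S')\big)\,g(S')\mathcal W(S')\,dS' .$$
Gronwall's inequality on the segment $[0,S]$ gives
$$|\mathcal W-\mathcal W_0|+\nu^{-1}|\partial_S(\mathcal W-\mathcal W_0)|\lesssim\Gamma\nu^{-1}e^{2\nu|\operatorname{Im}S|}.$$
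Since $S$ is real on the real axis and $dS/d\eta$ is close to $1$, we have $\operatorname{Im}S\ge\frac12\operatorname{Im}\eta=\delta/4$. Also $\sqrt\nu\xi=2\nu\eta$ and $\nu\eta^3=bz^3$. Hence both $\rho_n$ and $\tilde\rho_n$ have the form
$$\rho(z)\,e^{\Theta}\Big(1+O\big(\delta^2|z|^2+\nu^{-1}+e^{-\nu\delta}\big)\Big),\qquad\Theta=-2i\nu\big(S-\eta+\eta^3/6\big).$$
The function $S-\eta+\eta^3/6$ is real on the real axis and has derivative $O(|\eta|^4)$. By (4.1),
$$|\Theta|\lesssim\delta^2|z|^5,\qquad|\operatorname{Re}\Theta|\lesssim\nu\delta^5|z|^4\lesssim r^2|z|^2 .$$
Now use $|e^\Theta-1|\le|\Theta|e^{|\operatorname{Re}\Theta|}$ and $e^{-\nu\delta}\le2(\nu\delta)^{-2}$. For small $r$ this proves (4.3).

*Case $\delta|z|>r$.* We use
$$U(\xi)=\frac{(-i)^kk!}{2\pi i}\oint_{|u|=\sqrt\nu}e^{\xi u-u^2/2-\xi^2/4}\frac{du}{u^{k+1}} .$$
Let $p=\operatorname{Re}u$. On the circle, $|\operatorname{Im}u|\le\sqrt\nu-p^2/(2\sqrt\nu)$. Therefore
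$$\operatorname{Re}\Big(i\sqrt\nu\xi+\xi u-\frac{u^2}2-\frac{\xi^2}4\Big)\le\frac\nu2-\Big(p-\frac x{2\ell}\Big)^2-\frac{\delta p^2}2+\frac1{4\ell^2}\le\frac\nu2-\frac{bx^2}2+\frac{2b}\delta .$$
The last step maximizes over $p$ and uses $\delta\le2$ and $\delta/\ell^2=8b$. Differentiating in $\xi$ inserts the factor $u-\xi/2=O(\sqrt\nu|z|)$. So (4.2) gives
$$|\rho_n|+|\tilde\rho_n|\lesssim\sqrt\nu\,|z|\,e^{-x^2/4+2|z|/r}.$$
In this region $\nu\le(2/\delta)^3\lesssim|z|^3$. Hence each of $\rho_n,\tilde\rho_n,\rho$ is $O(\nu^{-1}e^{-x^2/8})$, which proves (4.3). ∎

Let $\Phi,\Phi_n,\tilde\Phi_n$ be the tails of $\varphi,\varphi_n,\tilde\varphi_n$ on $\mathbb R$. The form $\mathcal B$ is invariant under increasing affine changes of variable. In the variable $\zeta$, Proposition 6 therefore holds with the kernel
$$K_n(y,z)=-\frac{\Gamma^2\sqrt\nu}{4\kappa_k}\int_0^\infty(\varphi_n\wedge\tilde\Phi_n)(y+u,z+u)\,du,\qquad K_n(t_0,z)=\frac{\alpha_n\Gamma}2\Phi_n(z).$$
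Let $A$ be the operator (3.1) for the kernel
$$K_\infty(y,z)=-\frac12\int_0^\infty(\varphi\wedge\Phi)(y+u,z+u)\,du,\qquad K_\infty(t_0,z)=\Phi(z).\tag{4.4}$$

Suppose that $\varepsilon\le1$, $t_1\ge t_*$, and the $f_j$ are complex with $|f_j|\le1$. View $A_{K_n}$ and $A$ as integral operators with respect to the finite measure equal to $e^{-y}dy$ on $(t_1,\infty)$ and to counting measure on the discrete part. By Lemma 7 and (4.2), their kernels are uniformly bounded and differ by $O(\varepsilon)$. Hadamard's inequality, applied to the Fredholm series [AGZ, Lemma 3.4.5], gives
$$Z_n(f)^2=\det(1+A)+O(\varepsilon),\qquad Z_n(f):=\mathbb E\prod_if(\zeta_i).\tag{4.5}$$
Both determinants are uniformly bounded, so (4.5) also holds when $\varepsilon>1$. The same series shows that $\det(1+A)$ is entire in $f_1,\dots,f_m$ and continuous in $(a,b)$.

## 5. Evaluation of the limiting determinant

In this section $f_j\in[-1,1]$, so $0\le w\le1$. We allow any $a,b\ge0$ with $a+b>0$. The function $\varphi$ is entire and real on $\mathbb R$, and all its derivatives are $O(e^{-x})$.

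### 5.1. Invertibility

We show that $\|H_t\|<1$. For $g\in C_c^\infty(0,\infty)$ put $\check g(y)=\int\varphi(y+u)g(u)\,du$. Moving the contour to the real line, where $|\rho|\le1$, and applying Plancherel's theorem gives $\|\check g\|_{L^2(\mathbb R)}\le\|g\|$. By Fatou's lemma this holds for all $g\in L^2(0,\infty)$. Thus $\|H_t\|\le1$.

The operator $H_t$ is compact and self-adjoint. If its norm were $1$, some $g\ne0$ would satisfy $H_tg=\pm g$. The entire function $\check g$ would then vanish on $(-\infty,t)$, hence identically. This forces $g=0$, a contradiction.

### 5.2. Resolvent identities

Introduce a shift $x$: for the rest of this section, $\varphi(y)$ and $\Phi(y)$ stand for $\varphi(x+y)$ and $\Phi(x+y)$. Let $\Pi:L^2(0,\infty)\to L^2(t_1,\infty)$ have kernel $\varphi(y+u)$, and let $T=\Pi\Pi^*$. By Section 5.1, $\|T\|<1$. Define
$$R=(1-Tw)^{-1}T,\qquad Q=(1+Rw)\varphi,\qquad P=(1+Rw)\Phi,\qquad q_j=Q(t_j).$$
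We have $(1-Tw)^{-1}=1+Rw$, and the kernel of $R$ is symmetric. All these functions are smooth and decay exponentially, with their derivatives, as $x$ or their arguments tend to $+\infty$. Section 5.4 shows that these $q_j$ are those of the RHP.

Write $\langle\cdot,\cdot\rangle$ for the bilinear pairing on $L^2(t_1,\infty)$. Since $\partial_xT=(\partial_y+\partial_z)T=-\varphi\otimes\varphi$,
$$\partial_xR=-Q\otimes Q,\qquad\partial_xP=-Q\big(1+\langle Q,w\Phi\rangle\big),\qquad \partial_xQ=(1+Rw)\varphi'-Q\langle Q,w\varphi\rangle.\tag{5.1}$$
Differentiate $Q=\varphi+TwQ$ in its argument $y$ and integrate by parts:
$$(1-Tw)\partial_yQ=\varphi'-\varphi\langle Q,w\varphi\rangle+\sum_{j\ge1}c_jq_jT(\cdot,t_j).$$
Comparison with (5.1) yields
$$\partial_xQ=\partial_yQ-\sum_{j\ge1}c_jq_jR(\cdot,t_j).\tag{5.2}$$
For $\psi=\varphi$ or $\psi=\Phi$ we have $\partial_x\psi=\partial_y\psi$, and so
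$$\partial_x\langle Q,w\psi\rangle=\int w\,\partial_y(Q\psi)-\sum_{j\ge1}c_jq_j(Rw\psi)(t_j)=-\sum_{j\ge1}c_jq_j\big((1+Rw)\psi\big)(t_j).\tag{5.3}$$
Jacobi's formula gives $\partial_x\log\det(1-Tw)=\langle Q,w\varphi\rangle$. Applying (5.3) and integrating twice from $+\infty$,
$$\det(1-Tw)\big|_{x=0}=\exp\Big(-\int_0^\infty x\sum_{j\ge1}c_jq_j^2\,dx\Big).\tag{5.4}$$

For $j,k\ge1$ define
$$N_{00}=-\langle Q,w\Phi\rangle,\quad N_{j0}=P(t_j),\quad N_{0k}=-\int_{t_k}^\infty Q,\quad N_{jk}=\int_{t_k}^\infty R(t_j,y)\,dy.\tag{5.5}$$
By (5.1)–(5.3), their $x$-derivatives are
$$N_{00}'=\sum_{j\ge1}q_jc_jN_{j0},\quad N_{j0}'=-q_j(1-N_{00}),\quad N_{0k}'=q_k+\sum_{j\ge1}q_jc_jN_{jk},\quad N_{jk}'=q_jN_{0k}.$$
Since $c_0=-1$, this is exactly (1.3). The solution vanishing at $+\infty$ is unique because the $q_j$ are integrable there.

### 5.3. The finite-rank factor

Take $x=0$, and put
$$L(z,y)=\int_0^\infty\varphi(z+u)\Phi(y+u)\,du=\int_y^\infty T(z,y')\,dy'.$$
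We have $L(z,y)+L(y,z)=\Phi(y)\Phi(z)$. Hence $K_\infty(y,z)=L(z,y)-\frac12\Phi(y)\Phi(z)$.

Let $\sigma=(C+D)(\psi_0,\dots,\psi_m)^T$. Substitution in (3.1) gives
$$\big((1+A)\psi\big)_0=\psi_0+\langle\varphi,w\psi\rangle-\frac12\sum_{k\ge1}\Phi(t_k)\sigma_k .$$
For every other component $z$, continuous or discrete, it gives
$$\big((1+A)\psi\big)(z)-\frac{\Phi(z)}2\big((1+A)\psi\big)_0=\psi(z)-(Tw\psi)(z)+\frac12\Phi(z)\sigma_0+\frac12\sum_{k\ge1}L(z,t_k)\sigma_k .$$
The row operation on the left has determinant one. Therefore
$$\det(1+A)=\det\Big(\mathcal T+\frac12\sum_{k=0}^mF_k\otimes\sigma_k\Big),$$
where each $\sigma_k$ is viewed as a linear functional of $\psi$, and:

* $\mathcal T\psi$ has $0$-component $\psi_0+\langle\varphi,w\psi\rangle$, and its other components are those of $\psi-Tw\psi$;
* $F_0$ has $0$-component $0$, and its other components are those of $\Phi$;
* $F_k$, for $k\ge1$, has $0$-component $-\Phi(t_k)$, and its other components are those of $L(\cdot,t_k)$.

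The operator $\mathcal T$ is block triangular, with determinant $\det(1-Tw)$. For $j\ge1$, the $j$-th discrete component of $\mathcal T^{-1}F_k$ is $((1+Rw)F_k)(t_j)$. Its $0$-component is $(F_k)_0-\langle Q,wF_k\rangle$. Using $Q=\varphi+TwQ$, these are precisely the entries $N_{jk}$ in (5.5). Hence, by (5.4),
$$\det(1+A)=\det(1-Tw)\,\det\big(I+\tfrac12N(0)(C+D)\big)=\Delta(f).\tag{5.6}$$

### 5.4. Proof of Theorem 1(i)

The jump matrices have determinant one, so uniqueness follows from Liouville's theorem.

For existence, let $\varphi_j(u)=\varphi(t_j+u)$, and let $\mathsf H_j$ have kernel $\varphi(t_j+u+u')$ on $L^2(0,\infty)$, with the shift by $x$ understood. For each row index $0\le r\le m$, consider the Marchenko system
$$g_{r0}=i\sum_{j\ge1}(\delta_{rj}\varphi_j+\mathsf H_jg_{rj}),\qquad g_{rj}=-ic_j(\delta_{r0}\varphi_j+\mathsf H_jg_{r0})\quad(j\ge1).\tag{5.7}$$
It has a unique solution, because $\sum_{j\ge1} c_j\mathsf H_j^2=\Pi^*w\Pi$ has norm less than one. The solution is $O(e^{-u})$. Put
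$$y_{r0}(z)=\delta_{r0}+\int_0^\infty g_{r0}(u)e^{-izu}du\quad(\operatorname{Im}z<1),$$
$$y_{rj}(z)=\delta_{rj}+\int_0^\infty g_{rj}(u)e^{izu}du\quad(\operatorname{Im}z>-1),$$
and define
$$Y_{r0}(z)=\delta_{r0}-\frac1{2\pi}\int_{\mathbb R+i}\sum_{j\ge1}y_{rj}(\lambda)\rho(\lambda)e^{i(x+t_j)\lambda}\frac{d\lambda}{\lambda-z},$$
$$Y_{rj}(z)=\delta_{rj}-\frac{c_j}{2\pi}\int_{\mathbb R-i}y_{r0}(\lambda)\rho(-\lambda)e^{-i(x+t_j)\lambda}\frac{d\lambda}{\lambda-z}.$$

Insert $(\lambda-z)^{-1}=\mp i\int_0^\infty e^{\pm i(\lambda-z)u}du$, valid for $\pm\operatorname{Im}(\lambda-z)>0$. Then (5.7) shows that each entry of $Y$ equals the corresponding entry of $y$ on the half-plane where the latter is defined. Plemelj's formula now gives the jump conditions. The densities are analytic with Gaussian decay in strips around the two lines, which gives the expansion at infinity.

The coefficient of $z^{-1}$ satisfies $(Y_1)_{j0}=-ig_{j0}(0)$ and $(Y_1)_{0j}=ig_{0j}(0)$. From (5.7),
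$$g_{j0}=i(1-\Pi^*w\Pi)^{-1}\varphi_j,\qquad g_{00}=(1-\Pi^*w\Pi)^{-1}\Pi^*w\varphi .$$
Using $(1-\Pi^*w\Pi)^{-1}=1+\Pi^*w(1-Tw)^{-1}\Pi$ and $\Pi\varphi_j=T(\cdot,t_j)$, we find
$$(Y_1)_{j0}=\varphi(t_j)+\langle\varphi,wR(\cdot,t_j)\rangle=Q(t_j),\qquad (Y_1)_{0j}=c_j(\varphi+\Pi g_{00})(t_j)=c_jQ(t_j).$$
This identifies the two definitions of $q_j$ and gives their stated properties.

Finally, the jumps of $\Psi$ do not depend on $x$. Liouville's theorem gives $(\partial_x\Psi)\Psi^{-1}=iz\Lambda+i[Y_1,\Lambda]$, which is (1.2). ∎

## 6. Completion of the proofs

**One threshold.** Let $m=1$, $t_1=t$ and $|f_1|<1$. Put $c=1-f_1^2$ and $\theta=(1-f_1)/\sqrt c$. With $\mu=\sqrt c\int_{t+x}^\infty q$, the solution of (1.3) is
$$N=\begin{pmatrix}1-\cosh\mu&-c^{-1/2}\sinh\mu\\ c^{-1/2}\sinh\mu&c^{-1}(\cosh\mu-1)\end{pmatrix}.$$
Both diagonal entries of $2I+N(C+D)$ equal $1+\cosh\mu-\theta\sinh\mu$. The product of its off-diagonal entries is $(\sinh\mu-\theta(\cosh\mu-1))^2$. At $x=0$ we obtain
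$$\Delta(f_1)=\det(1-cH_t^2)\Big(\cosh\frac\mu2-\theta\sinh\frac\mu2\Big)^2.\tag{6.1}$$

For $f_1=0$ this equals $\det(1-H_t^2)e^{-\mu}$, which we simplify as in [FS]. The kernel of $H_t^k$ is symmetric, and $\partial_tH_t(u,u')=\partial_uH_t(u,u')$. Hence $\partial_t\operatorname{tr}H_t^k=-\frac k2H_t^k(0,0)$. Summing over odd $k$ gives, for $c=1$,
$$\partial_t\log\frac{\det(1+H_t)}{\det(1-H_t)}=-\sum_{k\text{ odd}}H_t^k(0,0)=-q(t).$$
So $e^\mu=\det(1+H_t)/\det(1-H_t)$, and $\Delta(0)=\det(1-H_t)^2$.

The function $\det(1-H_t)$ is positive and continuous in $(t,a,b)$. It tends to $1$ as $t\to\infty$, uniformly on $a+b=1$. Thus $\det(1-H_t)\ge\kappa>0$ for $t\ge t_*$, where $\kappa$ depends only on $t_*$.

**Proof of Theorem 1(ii).** By (1.7), every $(a,b)$ with $a+b=1$ is a limit of parameters (1.1) along a sequence with $\varepsilon\to0$. For $f_j\in[0,1]$, $Z_n(f)$ is at least the probability that no $\zeta_i$ exceeds $t_1$. Passing to the limit with (4.5) and (5.6) gives
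$$\Delta(f)\ge\det(1-H_{t_1})^2\ge\kappa^2 .$$
Hence, for all $n$ and $\tau$,
$$\big|Z_n-\sqrt\Delta\big|\le\kappa^{-1}\big|Z_n^2-\Delta\big|\lesssim\varepsilon.\qquad∎$$

**Proof of Corollary 2.** Take $f_1=1-\gamma$. Then $\theta=\sqrt{\gamma/(2-\gamma)}\le1$, so the bracket in (6.1) is positive. Apply (1.5), (5.4) and (6.1). The case $\gamma=1$ was evaluated above. ∎

**Proof of Theorem 1(iii).** On the unit polydisc, $Z_n$ and the entire extension $\det(1+A)$ of $\Delta$ are uniformly bounded, and (4.5) holds. Since $\Delta(0)\ge\kappa^2$, the function $\sqrt\Delta$ is analytic with real part at least $\kappa/4$ on a fixed small polydisc about the origin. For small $\varepsilon$ the same is true of $Z_n$. Hence $Z_n-\sqrt\Delta=O(\varepsilon)$ on that polydisc; for $\varepsilon$ bounded away from zero this is trivial. Cauchy's estimates give the assertion about coefficients.

Set $\zeta_j=-\infty$ when there are fewer than $j$ real eigenvalues. The joint distribution function of $(\zeta_1,\dots,\zeta_k)$ is a finite sum of the probabilities just considered. It therefore converges when $(a,b)$ converges and $n(1+\tau)\to\infty$, since then $\varepsilon\to0$. No mass escapes to $+\infty$, because $\det(1-H_t)\to1$.

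It remains to exclude escape to $-\infty$. Take $m=1$ and fix $f_1\in(0,1)$. The inequality $|Z_n(-f_1)|\le Z_n(f_1)$ passes to the limit. Replacing $f_1$ by $-f_1$ fixes $c$ and $\mu$ and inverts $\theta\in(0,1)$. So (6.1) gives
$$\big(1-\theta^{-1}\tanh\tfrac\mu2\big)^2\le\big(1-\theta\tanh\tfrac\mu2\big)^2,$$
which is equivalent to $0\le\tanh\frac\mu2\le2/(\theta+\theta^{-1})=\sqrt c$. Consequently $\cosh\frac\mu2-\theta\sinh\frac\mu2\le1/f_1$, and
$$\lim_n\mathbb P(\zeta_k\le t)\le f_1^{1-k}\sqrt{\Delta(f_1)}\le f_1^{-k}\exp\Big(-\frac c2\operatorname{tr}H_t^2\Big).$$
Since $\operatorname{tr}H_t^2=\int_t^\infty(x-t)\varphi(x)^2dx\to\infty$ as $t\to-\infty$, the limit is a probability law on $\mathbb R^k$. ∎

## References

* [AP] G. Akemann, M. J. Phillips, *The interpolating Airy kernels for the β=1 and β=4 elliptic Ginibre ensembles*, J. Stat. Phys. 155 (2014).
* [AGZ] G. Anderson, A. Guionnet, O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press, 2010.
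* [BB1] J. Baik, T. Bothner, *The largest real eigenvalue in the real Ginibre ensemble and its relation to the Zakharov–Shabat system*, Ann. Appl. Probab. 30 (2020); arXiv:1808.02419.
* [BB2] J. Baik, T. Bothner, *Edge distribution of thinned real eigenvalues in the real Ginibre ensemble*, arXiv:2008.01694.
* [Bo] T. Bothner, *A Riemann–Hilbert approach to Fredholm determinants of Hankel composition operators: scalar-valued kernels*, J. Funct. Anal. 285 (2023).
* [BJ] T. Bothner, A. Jaconelli, *On Fredholm Pfaffians and Riemann–Hilbert problems*, arXiv:2511.23362.
* [BL] S.-S. Byun, Y.-W. Lee, *Finite size corrections for real eigenvalues of the elliptic Ginibre matrices*, arXiv:2310.09823.
* [CD] T. Claeys, A. Doeraene, *The generating function for the Airy point process and a system of coupled Painlevé II equations*, arXiv:1708.03481.
* [CES] G. Cipolloni, L. Erdős, D. Schröder, *Edge universality for non-Hermitian random matrices*, Probab. Theory Related Fields 179 (2021).
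* [dB] N. G. de Bruijn, *On some multiple integrals involving determinants*, J. Indian Math. Soc. 19 (1955).
* [DZ] P. Deift, X. Zhou, *A steepest descent method for oscillatory Riemann–Hilbert problems. Asymptotics for the MKdV equation*, Ann. of Math. 137 (1993).
* [Di] M. Dieng, *Distribution functions for edge eigenvalues in orthogonal and symplectic ensembles: Painlevé representations*, arXiv:math/0411421.
* [FS] P. Ferrari, H. Spohn, *A determinantal formula for the GOE Tracy–Widom distribution*, J. Phys. A 38 (2005).
* [FTZ] W. FitzGerald, R. Tribe, O. Zaboronski, *Asymptotic expansions for a class of Fredholm Pfaffians and interacting particle systems*, arXiv:2107.14504.
* [FN] P. J. Forrester, T. Nagao, *Skew orthogonal polynomials and the partly symmetric real Ginibre ensemble*, J. Phys. A 41 (2008).
* [GPTZ] B. Garrod, M. Poplavskyi, R. Tribe, O. Zaboronski, *Examples of interacting particle systems on ℤ as Pfaffian point processes: annihilating and coalescing random walks*, arXiv:1507.01843.
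* [JM] I. Johnstone, Z. Ma, *Fast approach to the Tracy–Widom law at the edge of GOE and GUE*, Ann. Appl. Probab. 22 (2012).
* [Kr] A. Krajenbrink, *From Painlevé to Zakharov–Shabat and beyond: Fredholm determinants and integro-differential hierarchies*, arXiv:2008.01509.
* [Mi] A. Minakov, *On the solution of the Zakharov–Shabat system, which arises in the analysis of the largest real eigenvalue in the real Ginibre ensemble*, arXiv:1905.03369.
* [PTZ] M. Poplavskyi, R. Tribe, O. Zaboronski, *On the distribution of the largest real eigenvalue for the real Ginibre ensemble*, Ann. Appl. Probab. 27 (2017).
* [RS] B. Rider, C. D. Sinclair, *Extremal laws for the real Ginibre ensemble*, Ann. Appl. Probab. 24 (2014).
* [Si] C. D. Sinclair, *Averages over Ginibre's ensemble of random real matrices*, arXiv:math-ph/0605006.
* [TW] C. Tracy, H. Widom, *On orthogonal and symplectic matrix ensembles*, Comm. Math. Phys. 177 (1996).
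* [TZ] R. Tribe, O. Zaboronski, *Pfaffian formulae for one dimensional coalescing and annihilating systems*, arXiv:1009.4565.
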